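\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\barS}{{\bar S}}
\newcommand{\barlambda}{{\bar\lambda}}
\newcommand{\tbw}{{\textstyle\bigwedge}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\nat}{{\mathbb N}_0}
\newcommand{\ch}{{\rm ch\,}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\St}{{\rm St}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Mull}{{\rm Mull}}
\newcommand{\divind}{{\rm div.ind}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf Composition Factors of Tensor Products}
\centerline{\bf of Any Number of Symmetric Powers}
\bigskip
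\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\section*{Abstract}

Let $E$ be the natural module for a general linear group in characteristic
$p>0$. For every $m$ we give an explicit criterion for a simple module to be a
composition factor of $S(E)^{\otimes m}$. Such a criterion was known for $m=1$
(Krop, Sullivan) and $m=2$ (Donkin and Geranios). We also allow any number of
tensor factors $\tbw(E)$. As a consequence we compute the divisibility index of
every injective indecomposable polynomial module, and we determine, in every
rank, which of these modules are projective. The results extend to quantum
general linear groups.

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$ and let $E$ be
the natural module for $\GL_n(K)$. The composition factors of the symmetric
algebra $S(E)$ were found by Krop, \cite{Krop}, and Sullivan, \cite{Sull}, and
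those of $S(E)\otimes S(E)$ by Donkin and Geranios, \cite{DG}, Theorems 3.6 and
3.7. In \cite{DGtrunc} the same authors treat $\barS(E)^{\otimes m}$ for all $m$,
where $\barS(E)$ is the truncated symmetric algebra. Here we treat
$S(E)^{\otimes m}$, for all $m$, $n$ and $p$.

The answer is as follows. For a partition $\lambda$ with transpose $\lambda'$, and
$N\geq\lambda_1$, put
$$X_N(\lambda)=\{\,j-\lambda'_j \mid 1\leq j\leq N\,\}.$$
Call a set of $p$ consecutive integers a \emph{window}. Write
$\lambda=\sum_i p^i\lambda^i$, with each $\lambda^i$ restricted, and define
$$b_0=0,\qquad N_i=m(p-1)+b_i,\qquad b_{i+1}=\lfloor (N_i-\lambda^i_1)/p\rfloor .$$
Our main result, Theorem \ref{thm:main}, says that \emph{$L(\lambda)$ is a
composition factor of $S(E)^{\otimes m}$ if and only if, for every $i$, we have
$\lambda^i_1\leq N_i$ and all but at most $b_i$ elements of $X_{N_i}(\lambda^i)$
can be covered by $m$ windows.} The covering condition can be tested by a greedy
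algorithm. The result concerns occurrence only: we do not determine
multiplicities, nor the composition factors of an individual summand
$S^{\alpha_1}E\otimes\cdots\otimes S^{\alpha_m}E$.

The carries $b_i$ count exterior factors, and so we have to find the composition
factors of $\barS(E)^{\otimes a}\otimes\tbw(E)^{\otimes b}$ for all $a$ and $b$.
This is done in Theorem \ref{thm:special}. The case $b=0$ is, in a different
form, \cite{DGtrunc}, Theorem 6.5, and the case $(a,b)=(2,1)$ is \cite{DG},
Theorem 2.10; our proof uses neither. The passage from $\barS(E)$ to $S(E)$, and
the removal of rows and suitable nodes, come from these two papers. The numbers
$d_k$ that govern our removal process are invariants of Greene--Kleitman type,
\cite{GK}, like those in Shi's description of cells in affine type $A$,
\cite{Shi}. The process itself was suggested by Blasiak's insertion algorithm for
catabolizability, \cite{Bl}.

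Two problems on injective polynomial modules are given in \cite{DGtrunc} as
motivation for the study of $S(E)^{\otimes m}$. The first is to list those that
are injective over the first infinitesimal subgroup. It was reduced in
\cite{DGinj} to the computation of the divisibility index, and solved for $n=2$
there and for $n=3$ in \cite{DG}. Corollary \ref{cor:divind} solves it for all
$n$. The second is to list those that are projective, and is the subject of
Conjecture 5.2 of De Visscher and Donkin, \cite{DDV}. Theorem \ref{thm:projinj}
gives the complete list for all $n$. We claim no novelty for the construction of
such modules, for which see \cite{DDV}; the point is that there are no others. We
use our own parametrisation and have not matched it against the one proposed in
\cite{DDV}.

The paper is arranged as follows. Section 1 sets up notation and the removal
principles. Section 2 deals with truncated symmetric powers and gives an
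application to Specht modules. Section 3 contains the main theorem. Section 4
treats injective modules and ends with the quantum case.

\section{Generalities on special and good partitions}

Our notation is that of \cite{DG}. We write $\Lambda^+(n)$ for the set of
partitions with at most $n$ parts, and $\omega_r=(1^r)$, with $\omega_0=0$. For
$\lambda\in\Lambda^+(n)$ we have the simple module $L(\lambda)$, the induced
module $\nabla(\lambda)$, with character the Schur function $\chi(\lambda)$, the
indecomposable tilting module $T(\lambda)$, and the injective envelope
$I(\lambda)$ of $L(\lambda)$ in the category of polynomial modules. A partition
is restricted if $\lambda_i-\lambda_{i+1}<p$ for all $i$. We write
$\lambda=\lambda^0+p\barlambda$ with $\lambda^0$ restricted, so that
$L(\lambda)\cong L(\lambda^0)\otimes L(\barlambda)^F$ by Steinberg's tensor
product theorem. The algebra $\barS(E)$ is the quotient of $S(E)$ by the ideal
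generated by the $p$th powers of the elements of $E$.

The multiplicities $[\nabla(\mu):L(\lambda)]$ do not depend on $n$, as long as
$\lambda,\mu\in\Lambda^+(n)$. Until Section 4 we therefore take $n$ to be at
least the degree of the modules under discussion, and regard characters as
symmetric functions in $x_1,x_2,\ldots$. The following facts are standard, see
\cite{Don}, \cite{Jan} or the summary in \cite{DGtrunc}, Section 1.

\begin{itemize}
\item[(A)] Modules $\nabla(\lambda)$, $\nabla(\mu)$, or $L(\lambda)$, $L(\mu)$,
with $\lambda$ and $\mu$ having different $p$-cores, lie in different blocks.
\item[(B)] A tensor product of modules with a good filtration has a good
filtration. If $\Ext^1(\nabla(\lambda),\nabla(\mu))\neq0$ then $\lambda>\mu$ in
the dominance order. Hence, if $\lambda$ is minimal among the labels of the
sections of a good filtration of $V$, then $\nabla(\lambda)$ embeds in $V$.
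\item[(C)] If $\alpha$ has at most $n$ parts then
$S^\alpha E=S^{\alpha_1}E\otimes S^{\alpha_2}E\otimes\cdots$ is the direct sum of
the modules $I(\lambda)$, each taken $\dim L(\lambda)^\alpha$ times. In
particular $S^rE=I(r)$. The module $I(\lambda)$ has a good filtration, with
$(I(\lambda):\nabla(\mu))=[\nabla(\mu):L(\lambda)]$.
\end{itemize}

\begin{definition}\rm
Let $a,b\geq0$. As in \cite{DG}, a partition $\lambda$ is \emph{$(a,b)$-good} if
$L(\lambda)$ is a composition factor of
$S(E)^{\otimes a}\otimes\tbw(E)^{\otimes b}$, and \emph{$(a,b)$-special} if it is
a composition factor of $\barS(E)^{\otimes a}\otimes\tbw(E)^{\otimes b}$. When
$b=0$ we say $a$-good and $a$-special.
\end{definition}

These notions are independent of $n$, and special partitions are good. The next
lemma is taken from \cite{DG}, Section 1; we recall the short arguments.

\begin{lemma}\label{lem:basic}
Let $N=a(p-1)+b$.

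(i) $\lambda$ is $(a,b)$-good if and only if $[\nabla(\mu):L(\lambda)]\neq0$ for
some $\mu$ with $\mu_{a+1}\leq b$.

(ii) The sum of an $(a,b)$-special partition and a $(c,d)$-special partition is
$(a+c,b+d)$-special.

(iii) An $(a,b)$-special partition has first part at most $N$. If
$\lambda_1\leq N$ then $\lambda$ is $(a,b)$-special if and only if
$(N,\lambda_1,\lambda_2,\ldots)$ is.

(iv) $\lambda$ is $(0,b)$-special if and only if $\lambda_1\leq b$.
\end{lemma}

\begin{proof}
Part (i) follows from the two Pieri rules, and (ii) holds because
$L(\lambda)\otimes L(\mu)$ has highest weight $\lambda+\mu$. In $n$ variables the
character of $\barS(E)^{\otimes a}\otimes\tbw(E)^{\otimes b}$ is
$\prod_i g(x_i)$, where
\begin{equation}\label{eq:g}
g(u)=(1+u+\cdots+u^{p-1})^a(1+u)^b .
\end{equation}
This polynomial is palindromic of degree $N$. So a special $\lambda$ has
$\lambda_1\leq N$, and, on taking duals, $(\lambda_1,\ldots,\lambda_n)$ is special
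if and only if $(N-\lambda_n,\ldots,N-\lambda_1)$ is. Applying this in ranks $n$
and $n+1$ gives (iii). Part (iv) follows from (ii) and (iii), since
$L(\omega_r)=\tbw^rE$.
\end{proof}

For a real power series $g(u)=1+g_1u+g_2u^2+\cdots$ we define numbers
$c_g(\lambda)$ by
$$\prod_i g(x_i)=\sum_\lambda c_g(\lambda)\,\ch L(\lambda),$$
and call $g$ \emph{positive} if all of them are non-negative. The polynomial
(\ref{eq:g}) is positive, and for it $c_g(\lambda)>0$ if and only if $\lambda$ is
$(a,b)$-special.

\begin{lemma}\label{lem:embed}
Let $g$ be positive and $c_g(\lambda)>0$. If $L(\lambda)$ embeds in
$I(\mu)\otimes I(\nu)$ then $c_g(\mu)>0$.
\end{lemma}

\begin{proof}
Let $\phi$ be the ring homomorphism on symmetric functions that takes
$\ch S^rE$ to $g_r$. By (C), the coefficient of $x^\alpha$ in $\prod_ig(x_i)$ is
$\sum_\tau\phi(\ch I(\tau))\dim L(\tau)^\alpha$. Hence
$c_g(\tau)=\phi(\ch I(\tau))$ for all $\tau$. The module $I(\mu)\otimes I(\nu)$ is
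a summand of some $S^\alpha E$, and so is injective, $n$ being at least its
degree. Thus $I(\lambda)$ is a summand of it, and positivity gives
$c_g(\lambda)\leq c_g(\mu)c_g(\nu)$.
\end{proof}

The residue of a node $(i,j)$ is $i-j$ modulo $p$. A removable node $R$ of
$\lambda$ is \emph{suitable} if no addable node in a lower row has the same
residue. We write $\lambda_R$ for the partition left when $R$ is removed.

\begin{lemma}\label{lem:remove}
If $\lambda$ is $(a,b)$-special then so are: (i) $\lambda^0$; (ii) any partition
obtained from $\lambda$ by deleting a row; (iii) $\lambda_R$, for any suitable
node $R$.
\end{lemma}

\begin{proof}
In each case we apply Lemma \ref{lem:embed}. For (i), $L(\lambda)$ embeds in
$I(\lambda^0)\otimes I(p\barlambda)$. For (ii), let $\mu$ be obtained by deleting
a row of length $r$. By Pieri's rule $\lambda$ is the smallest label in a good
filtration of $\nabla(\mu)\otimes S^rE$, so $L(\lambda)$ embeds in
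$I(\mu)\otimes S^rE$ by (B). For (iii), a label smaller than $\lambda$ in a good
filtration of $\nabla(\lambda_R)\otimes E$ is obtained by adding a node lower
than $R$. This node is also addable to $\lambda$, so its residue differs from
that of $R$, and the label has a different $p$-core. By (A) and (B),
$L(\lambda)$ embeds in $I(\lambda_R)\otimes E$.
\end{proof}

\section{The determination of the $(a,b)$-special partitions}

All intervals in this section are intervals of integers.

\begin{definition}\rm
Let $k\geq1$. A finite set of integers is \emph{$k$-sparse} if every window
contains at most $k$ of its elements; equivalently, its elements
$u_1<u_2<\cdots$ satisfy $u_{i+k}\geq u_i+p$. We write $d_k(X)$ for the largest
size of a $k$-sparse subset of a finite set $X$.
\end{definition}

\begin{lemma}\label{lem:greedy}
Run through $X$ in increasing order, and keep $x$ if fewer than $k$ of the
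elements already kept exceed $x-p$. The set $U$ of elements kept is $k$-sparse
and has size $d_k(X)$. If $x\in U$ and $x+p\in X$ then $x+p\in U$.
\end{lemma}

\begin{proof}
The $i$th element $u_i$ of $U$ is the least element of $X$ with $u_i>u_{i-1}$ and
$u_i\geq u_{i-k}+p$ (conditions with a non-positive index being ignored). If
$v_1<v_2<\cdots$ is a $k$-sparse subset then, by induction, $u_i$ exists and
$u_i\leq v_i$ whenever $v_i$ exists. For the last assertion, note that $U$ has at
most $k-1$ elements strictly between $x$ and $x+p$.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $u\in\zed$, and let $X^+$ be obtained from $X$ by adding $p$ to all elements
$\geq u$ and then adjoining the window $[u,u+p)$. Then $d_k(X^+)=d_k(X)+k$ for
$1\leq k\leq p$.
\end{lemma}

\begin{proof}
Let $v_1<v_2<\cdots$ be a $k$-sparse subset of $X^+$, with $i$ elements less than
$u$. Then $v_{i+k+1}\geq u+p$, if it exists, and
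$v_1,\ldots,v_i,v_{i+k+1}-p,v_{i+k+2}-p,\ldots$ is a $k$-sparse subset of $X$.
Hence $d_k(X)\geq d_k(X^+)-k$.

Conversely let $w_1<w_2<\cdots$ be a $k$-sparse subset of $X$, with $i$ elements
less than $u$. For $1\leq j\leq k$ put $y_j=\max\{u+j-1,\,w_{i+j-k}+p\}$, ignoring
the second term if its index is not positive. Then $u\leq y_1<\cdots<y_k<u+p$,
and $y_j\leq w_{i+j}$ when the latter exists. So
$w_1,\ldots,w_i,y_1,\ldots,y_k,w_{i+1}+p,w_{i+2}+p,\ldots$ is a $k$-sparse subset
of $X^+$.
\end{proof}

Now fix $a,b\geq0$ and put $N=a(p-1)+b$. We may assume that $N\geq1$. The sets
$X_N(\lambda)$, with $\lambda_1\leq N$, are the $N$-element subsets of $\zed$ with
no element greater than $N$. Removing a rim $p$-hook from $\lambda$ increases one
element by $p$, so the number of elements of $X_N(\lambda)$ in each residue class
depends only on $N$ and the $p$-core of $\lambda$.

We call a set $X$ \emph{special} if some translate of it is $X_N(\lambda)$ with
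$\lambda$ an $(a,b)$-special partition. Placing a row of length $N$ on top of
$\lambda$ translates $X_N(\lambda)$ by $-1$. So, by Lemma \ref{lem:basic}(iii), it
does not matter which translate of the form $X_N(\lambda)$ is used.

\begin{lemma}\label{lem:moves}
Let $X$ be special.

(i) Suppose that $x\in X$, that $x+1\notin X$, and that there is no $y<x$ with
$y\equiv x \pmod p$, $y\notin X$ and $y+1\in X$. Then the set obtained by
replacing $x$ by $x+1$ is special.

(ii) If $z\notin X$ then the set obtained by adding $1$ to all elements less than
$z$ is special.

(iii) Any $k$ residue classes modulo $p$ together contain at most $ak+b$ elements
of $X$.
\end{lemma}

\begin{proof}
We may assume that $X=X_N(\lambda)$ with $\lambda_1=N$. Put $x_j=j-\lambda'_j$.
Column $j\leq N$ has a removable node if and only if $x_j+1\notin X$, and its
residue is then $-x_j$. It has an addable node if and only if $x_j-1\notin X$,
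and its residue is then $-(x_j-1)$. So the operation in (i) removes a suitable
node. In (ii), if $j\geq1$ elements are less than $z$ then
$\lambda'_j>\lambda'_{j+1}$, and the operation deletes a row of length $j$. Both
parts now follow from Lemma \ref{lem:remove}.

For (iii), Lemma \ref{lem:basic}(i) and (A) show that the $p$-core $\kappa$ of
$\lambda$ is also the $p$-core of some $\mu$ with $\mu_{a+1}\leq b$. Hence
$\kappa'_j\leq a$ for $j>b$. All but at most $b$ elements of $X_N(\kappa)$
therefore lie in $[b+1-a,N]$. This interval has $ap$ elements, $a$ in each
residue class.
\end{proof}

The key step is to pass from residue classes to arbitrary sparse subsets.

\begin{proposition}\label{prop:sparse}
If $X$ is special then $d_k(X)\leq ak+b$ for $1\leq k\leq p-1$.
\end{proposition}

\begin{proof}
We may assume that $X\subseteq\nat=\{0,1,2,\ldots\}$, and we use induction on the
sum of the elements of $X$. We call the window $[jp,(j+1)p)$ \emph{level $j$}.
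Put $\nu_{-1}=p$ and, for $j\geq0$, let $\nu_j$ be the largest $s\leq\nu_{j-1}$
such that $[jp,jp+s)\subseteq X$. Put
$$C=\bigcup_{j\geq0}\,[jp,jp+\nu_j)\subseteq X .$$
By construction,
\begin{equation}\label{eq:gap}
\nu_j<\nu_{j-1}\quad\hbox{implies}\quad jp+\nu_j\notin X .
\end{equation}

Suppose that $X=C$. A $k$-sparse subset has at most $\min\{k,\nu_j\}$ elements in
level $j$. So its size is at most the number of elements of $X$ congruent to one
of $0,\ldots,k-1$, and Lemma \ref{lem:moves}(iii) applies.

Suppose then that $X\neq C$. Let $t$ be least with $\nu_t<p$. The least element
of $\nat\setminus C$ is $tp+\nu_t$, and by (\ref{eq:gap}) it is not in $X$. Define
a bijection $\pi:\nat\setminus\{tp+\nu_t\}\to\nat$ by fixing $C$ pointwise and
sending every other element to its predecessor in $\nat\setminus C$. Thus
$\pi(jp+\nu_j)=jp-1$ for $j>t$, and $\pi(x)=x-1$ for the remaining $x\notin C$.
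The set $\pi(X)$ has smaller sum than $X$. So it is enough to show that $\pi(X)$
is special and that $d_k(\pi(X))\geq d_k(X)$.

\medskip
\emph{Step 1. The set $\pi(X)$ is special.}

Let $J=\{j\geq t\mid jp+\nu_j\notin X\}$. For $r=p-2,p-3,\ldots,0$ in turn, run
through the $j\in J$ with $\nu_j>r$ in decreasing order, and replace $jp+r$ by
$jp+r+1$. Each move is allowed by Lemma \ref{lem:moves}(i). Indeed, $jp+r+1$ is
vacant, either because $r+1=\nu_j$ or because it was vacated in the previous
round. For $0\leq i<j$ the element $ip+r$ belongs to $C$ and has not yet been
moved. For $i<0$ the number $ip+r+1$ is negative.

The effect is to replace $[jp,jp+\nu_j)$ by $(jp,jp+\nu_j]$ for all $j\in J$.
Since $t\in J$, the position $tp$ is now vacant, and Lemma \ref{lem:moves}(ii)
lets us replace $[0,tp)$ by $(0,tp]$. If $j>t$ and $j\notin J$ then the set
contains $[jp,jp+\nu_j]$, which is the union of $(jp,jp+\nu_j]$ and
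$\{\pi(jp+\nu_j)+1\}$. So the special set that we have reached is $\pi(X)+1$.

\medskip
\emph{Step 2. If $U\subseteq X$ is as in Lemma \ref{lem:greedy} then $\pi(U)$ is
$k$-sparse.}

The set $U$ contains $[0,\min\{k,\nu_0\})$. By the last part of Lemma
\ref{lem:greedy},
\begin{equation}\label{eq:U}
[jp,\,jp+\min\{k,\nu_j\})\subseteq U\qquad\hbox{for all } j\geq0 .
\end{equation}
Let $W=[x,x+p)$ with $x\geq0$. We must show that $|U\cap\pi^{-1}(W)|\leq k$. This
is clear if $W\subseteq C$. Otherwise let $y$ be the least element of
$W\setminus C$, and $z$ the least integer $\geq x+p$ that is not in $C$. Then
$\pi^{-1}(W)=(W\setminus\{y\})\cup\{z\}$, so we may assume that $z\in U$. Write
$z=jp+r$ with $\nu_j\leq r<p$. Note that $j\geq1$.

\emph{Case (i): $z-p\notin C$.} Then $y\leq z-p$. Also $y+p\notin C$, so in fact
$z=y+p$. The interval $[x+p,z)$ is contained in $C$. It lies in level $j$, for
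otherwise $jp-1\in C$, and then $C$ contains all of level $j-1$, including $y$.
We have $\nu_j<k$, for otherwise $z$ and (\ref{eq:U}) give $k+1$ elements of $U$
in level $j$. Hence $[x+p,z)\subseteq U$, by (\ref{eq:U}). This interval has
$y-x$ elements, so
$$|U\cap\pi^{-1}(W)|\leq (y-x)+|U\cap(y,x+p)|+1=|U\cap(y,z]|\leq k .$$

\emph{Case (ii): $z-p\in C$.} Then $\nu_j\leq r<\nu_{j-1}$, so $jp+\nu_j\notin X$
by (\ref{eq:gap}), and hence $r>\nu_j$. Thus $z-1\notin C$, which forces $z=x+p$.
Since $[jp,z]$ lies in one level and is not contained in $X$, it has at most
$\min\{k,r\}$ elements of $U$. By (\ref{eq:U}), the interval $[(j-1)p,x)$ has at
least $\min\{k,r\}$ elements of $U$. Therefore
$$|U\cap\pi^{-1}(W)|\leq|U\cap[x,z]|\leq|U\cap[(j-1)p,jp)|\leq k .$$
This completes Step 2, and the proof.
\end{proof}

For the converse we need a supply of special partitions. Those in the next lemma
correspond to the distinguished partitions of \cite{DGtrunc}. We give a direct
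proof, by specialisation at roots of unity.

\begin{lemma}\label{lem:dist}
Let $0\leq s<p$ and $m=p-s$. Let $\kappa$ be a partition with $\kappa_1\leq s$
such that $X_s(\kappa)$ lies in a window, and let $\gamma$ be a partition with
$\gamma_1\leq m-1$. Then $\kappa+p\gamma$ is $m$-special.
\end{lemma}

\begin{proof}
The multigraded character of $\barS(E)^{\otimes m}$ is
$\prod_i\prod_{j=1}^m(1-t_j^px_i^p)/(1-t_jx_i)$. It is enough to show that
$\ch L(\kappa+p\gamma)$ has non-zero coefficient for some choice of complex
numbers $t_j$. Let $\zeta$ be a primitive $p$th root of unity and take
$(t_1,\ldots,t_m)=(\zeta^s,\ldots,\zeta^{p-1})$. We obtain the product $PQ$, where
\begin{align*}
P&=\prod_i\prod_{j=0}^{s-1}(1-\zeta^jx_i)
  =\sum_{\tau_1\leq s}(-1)^{|\tau|}\,
   \chi(\tau')(1,\zeta,\ldots,\zeta^{s-1})\;\chi(\tau),\\
Q&=\prod_i(1-x_i^p)^{m-1}
  =\sum_\sigma(-1)^{|\sigma|}\,[\tbw(E)^{\otimes(m-1)}:L(\sigma)]\;\ch L(\sigma)^F .
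\end{align*}
Here we have used the dual Cauchy identity, \cite{Mac}, I, Section 4. Since
$s<p$, only restricted simple characters occur in $P$. By Steinberg's theorem the
required coefficient is the product of the coefficient of $\ch L(\kappa)$ in $P$
and that of $\ch L(\gamma)^F$ in $Q$. The second is non-zero by Lemma
\ref{lem:basic}(iv), and the first is $1$ if $s=0$.

Let $s\geq1$, and suppose that $\tau_1\leq s$ and
$[\nabla(\tau):L(\kappa)]\neq0$. Then $\tau'\leq\kappa'$, so
$\tau'_1\leq\kappa'_1$ and $\tau'_s\geq\kappa'_s$. Hence $X_s(\tau)$ lies in the
same window as $X_s(\kappa)$. By (A) the two sets have the same residues, and so
$\tau=\kappa$. The coefficient of $\ch L(\kappa)$ in $P$ is therefore
$\pm\chi(\kappa')(1,\zeta,\ldots,\zeta^{s-1})$. Up to sign, this is the
Vandermonde determinant of the numbers $\zeta^{\kappa'_j+s-j}$ divided by that of
the numbers $\zeta^{s-j}$, for $1\leq j\leq s$. In each list the numbers are
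distinct, so the coefficient is non-zero.
\end{proof}

\begin{theorem}\label{thm:special}
Let $a,b\geq0$ and $N=a(p-1)+b$. For a partition $\lambda$ the following are
equivalent:

(i) $\lambda$ is $(a,b)$-special;

(ii) $\lambda_1\leq N$, and $d_k(X_N(\lambda))\leq ak+b$ for $1\leq k\leq p-1$;

(iii) $\lambda_1\leq N$, and there are $a$ windows which together contain all but
at most $b$ elements of $X_N(\lambda)$;

(iv) $\lambda=\mu+\nu$ for partitions $\mu,\nu$, with $\mu$ $a$-special and
$\nu_1\leq b$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:basic} shows that (iv) implies (i), and Proposition
\ref{prop:sparse} that (i) implies (ii). If $a=0$ then all four conditions say
that $\lambda_1\leq b$, so let $a\geq1$.

Assume (ii). Partially order $X=X_N(\lambda)$ by setting $x\prec y$ if
$y-x\geq p$. The antichains are the subsets that lie in a window. By the theorem
of Greene and Kleitman, \cite{GK}, the largest size of a union of $a$ antichains
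in a finite partially ordered set is the minimum of $\sum_i\min\{|Z_i|,a\}$ over
all partitions of the set into chains $Z_i$. Take such a partition of $X$. Let
$k$ be the number of chains with more than $a$ elements and let $U$ be their
union. A window meets each chain at most once, so $|U|\leq ak+b$: this is (ii) if
$1\leq k\leq p-1$, and is trivial otherwise. Hence
$\sum_i\min\{|Z_i|,a\}=N-|U|+ak\geq N-b$, and (iii) follows.

Assume (iii). Choose disjoint subsets $Y_1,\ldots,Y_a$ of $X$, each lying in a
window, whose sizes $s_i$ add up to exactly $a(p-1)$. The elements of $X$
correspond to the first $N$ columns of $\lambda$, some of which may be empty. Let
$\kappa(i)$ be the partition formed by the columns corresponding to $Y_i$, and
$\nu$ the partition formed by the remaining $b$ columns. Then
$\lambda=\sum_i\kappa(i)+\nu$. The lengths of two columns belonging to $Y_i$
differ by at most $p-s_i$. So $X_{s_i}(\kappa(i))$ lies in a window, and if
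$s_i=p$ then $\kappa(i)=p\omega_r$ for some $r\geq0$.

Since $\sum_i(p-1-s_i)=0$, the number of $i$ with $s_i=p$ is
$\sum_{s_i<p}(p-1-s_i)$. We may therefore distribute the corresponding terms
$p\omega_r$ among the other indices, to get
$$\sum_i\kappa(i)=\sum_{s_i<p}\big(\kappa(i)+p\gamma(i)\big),\qquad
\gamma(i)_1\leq p-1-s_i .$$
The $i$th term on the right is $(p-s_i)$-special by Lemma \ref{lem:dist}, and the
numbers $p-s_i$ add up to $a$. So the sum is $a$-special, which gives (iv).
\end{proof}

\begin{corollary}\label{cor:digit}
A partition $\lambda$ is $(a,b)$-special if and only if $\lambda^0$ is
$(a,b)$-special and $\lambda_1\leq a(p-1)+b$.
\end{corollary}

\begin{proof}
Suppose that $\mu_1+p\leq N$. For each $r\geq0$ the partition $\mu+p\omega_r$ is
obtained from $\mu$ by inserting $p$ columns of length $r$. So
$X_N(\mu+p\omega_r)$ is obtained from $X_{N-p}(\mu)$ by the operation of Lemma
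\ref{lem:insert}, and $d_k(X_N(\mu+p\omega_r))$ is independent of $r\geq 0$. By
Theorem \ref{thm:special}(ii), $\mu+p\omega_r$ is special if and only if $\mu$
is. Now add the columns of $\barlambda$ one at a time.
\end{proof}

\subsection*{Symmetric Groups}

For $\lambda$ restricted let $D_\lambda$ be the simple module for the symmetric
group obtained from $L(\lambda)$ by the Schur functor. Then
$[\Sp(\mu):D_\lambda]=[\nabla(\mu):L(\lambda)]$, where $\Sp(\mu)$ is the Specht
module, see \cite{Green}, Chapter 6. A restricted partition is $(a,b)$-good if and
only if it is $(a,b)$-special (\cite{DG}, Proposition 1.4, or Theorem
\ref{thm:rec} below). So Lemma \ref{lem:basic}(i) gives the following, of which
\cite{DG}, Corollary 2.11, is the case $(a,b)=(2,1)$.

\begin{corollary}
Let $\lambda$ be restricted and $a,b\geq0$. Then $D_\lambda$ is a composition
factor of some $\Sp(\mu)$ with $\mu_{a+1}\leq b$ if and only if $\lambda$
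satisfies the conditions of Theorem \ref{thm:special}.
\end{corollary}

\section{The $(a,b)$-good partitions}

\begin{theorem}\label{thm:rec}
A partition $\lambda$ is $(a,b)$-good if and only if $\lambda^0$ is
$(a,b)$-special and $\barlambda$ is $(a,c)$-good, where
$$c=\lfloor (a(p-1)+b-\lambda^0_1)/p\rfloor .$$
\end{theorem}

\begin{proof}
Note that $c\geq0$ when $\lambda^0$ is $(a,b)$-special. We have
$\ch S(E)=\ch\barS(E)\cdot\ch S(E)^F$. So $\lambda$ is $(a,b)$-good if and only if
$L(\lambda)$ is a composition factor of $L(\mu)\otimes(S(E)^{\otimes a})^F$ for
some $(a,b)$-special $\mu$. By Steinberg's theorem, this says that there is a
partition $\gamma$ such that $\lambda^0+p\gamma$ is $(a,b)$-special and
$L(\barlambda)$ is a composition factor of $L(\gamma)\otimes S(E)^{\otimes a}$.
By Corollary \ref{cor:digit}, $\lambda^0+p\gamma$ is $(a,b)$-special if and only
if $\lambda^0$ is and $\gamma_1\leq c$. The modules $L(\gamma)$ with
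$\gamma_1\leq c$ are exactly the composition factors of $\tbw(E)^{\otimes c}$,
and the result follows.
\end{proof}

Iterating this and using Theorem \ref{thm:special}, we obtain our main result.
The composition factors of $S(E)^{\otimes m}$ are given by the case
$(a,b)=(m,0)$.

\begin{theorem}\label{thm:main}
Let $a,b\geq0$ and $\lambda=\lambda^0+p\lambda^1+\cdots+p^h\lambda^h$, with each
$\lambda^i$ restricted. Define
$$b_0=b,\qquad N_i=a(p-1)+b_i,\qquad b_{i+1}=\lfloor(N_i-\lambda^i_1)/p\rfloor .$$
Then $L(\lambda)$ is a composition factor of
$S(E)^{\otimes a}\otimes\tbw(E)^{\otimes b}$ if and only if, for $0\leq i\leq h$,
we have $\lambda^i_1\leq N_i$ and there are $a$ windows containing all but at most
$b_i$ elements of $X_{N_i}(\lambda^i)$. The condition on windows may be replaced
by the inequalities $d_k(X_{N_i}(\lambda^i))\leq ak+b_i$, for $1\leq k\leq p-1$.
\end{theorem}

There are two other useful forms of the answer. The first is close in shape to
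the theorem of Krop and Sullivan.

\begin{corollary}
A partition $\lambda$ is $(a,b)$-good if and only if
$$\lambda=\nu+\sigma(0)+p\sigma(1)+p^2\sigma(2)+\cdots$$
for some partition $\nu$ with $\nu_1\leq b$ and some $a$-special partitions
$\sigma(i)$.
\end{corollary}

\begin{proof}
Such a partition is the highest weight of
$L(\nu)\otimes\bigotimes_iL(\sigma(i))^{F^i}$. All composition factors of this
module are $(a,b)$-good, because $\ch S(E)=\prod_i\ch\barS(E)^{F^i}$. Conversely
let $\lambda\neq0$ be $(a,b)$-good. By Theorem \ref{thm:rec} and induction on the
degree, $\barlambda=\gamma+\sigma(1)+p\sigma(2)+\cdots$ with $\gamma_1\leq c$. By
Corollary \ref{cor:digit} the partition $\lambda^0+p\gamma$ is $(a,b)$-special,
and by Theorem \ref{thm:special}(iv) it has the form $\nu+\sigma(0)$.
\end{proof}

For the second form, put
$$\beta_a(\lambda)=\min\{\mu_{a+1}\mid[\nabla(\mu):L(\lambda)]\neq0\}.$$
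Thus $\lambda$ is $(a,b)$-good if and only if $b\geq\beta_a(\lambda)$. For
$\lambda$ restricted, $\beta_a(\lambda)$ is the least $b\geq0$ for which Theorem
\ref{thm:special}(ii) holds, and so can be found by Lemma \ref{lem:greedy}.

\begin{corollary}\label{cor:beta}
We have
$$\beta_a(\lambda)=\max\{\,\beta_a(\lambda^0),\;
\lambda^0_1-a(p-1)+p\beta_a(\barlambda)\,\}.$$
Hence, for $\lambda$ as in Theorem \ref{thm:main},
$$\beta_a(\lambda)=\max_{0\leq i\leq h}\Big\{\,p^i\beta_a(\lambda^i)
+\sum_{j<i}p^j\lambda^j_1-a(p^i-1)\Big\}.$$
\end{corollary}

\begin{proof}
By Theorem \ref{thm:rec}, $b\geq\beta_a(\lambda)$ if and only if
$b\geq\beta_a(\lambda^0)$ and $a(p-1)+b-\lambda^0_1\geq p\beta_a(\barlambda)$. The
second formula follows by induction on $h$.
\end{proof}

\begin{remark}\rm
(i) For an $m$-good partition, with $(a,b)=(m,0)$ and $m\geq1$, all carries
satisfy $0\leq b_i\leq m-1$. If $m=1$ there are no carries and we recover the
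theorem of Krop and Sullivan. If $m=2$ there are two values. In the language of
\cite{DG}, Section 3, the carry passes from $0$ to $1$ at a beginning term, and
stays at $1$ at a beginning or middle term.

(ii) If $p=2$ then $\barS(E)$ and $\tbw(E)$ have the same character, and $\lambda$
is $m$-good if and only if $\sum_{j\leq i}2^j\lambda^j_1\leq m(2^{i+1}-1)$ for
all $i$.

(iii) Let $p=m=3$ and $\lambda=(7,7,4,4)=(1^4)+3(2,2,1,1)$. The set
$X_6(1^4)=\{-3,2,3,4,5,6\}$ is covered by three windows, and $b_1=1$. Three
windows cover all of $X_7(2,2,1,1)=\{-3,0,3,4,5,6,7\}$ except $-3$. So $\lambda$
is $3$-good. The digit $(2,2,1,1)$ is not itself $3$-good, since
$X_6(2,2,1,1)$ contains the $1$-sparse set $\{-3,0,3,6\}$.
\end{remark}

\section{Injective polynomial modules}

We now fix $n\geq2$ and $G=\GL_n(K)$, with first infinitesimal subgroup $G_1$.
For $\lambda\in\Lambda^+(n)$ the \emph{divisibility index} $\divind(\lambda)$ is
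the largest $d$ such that $I(\lambda)$ is the tensor product of a polynomial
module and the $d$th power of the determinant. Put
$$e(\lambda)=\lambda^0_1+p\,\divind(\barlambda)-(n-1)(p-1).$$
We quote two results from \cite{DGinj}. By Proposition 3.5 and Lemma 3.7 there,
$\divind(\lambda)$ is the least entry of any weight of $I(\lambda)$, and is equal
to $\beta_{n-1}(\lambda)$. By Theorem 4.1 there, $I(\lambda)$ is injective as a
$G_1$-module if and only if $e(\lambda)\geq0$.

For $\lambda\in\Lambda^+(n)$ restricted we have $I(\lambda)=T(\Mull(\lambda'))$,
where $\Mull$ is the Mullineux involution, \cite{Don}, 4.3,(10). So in this case
$\divind(\lambda)$ is also the $n$th part $\Mull(\lambda')_n$. Corollary
\ref{cor:beta} now gives the following.

\begin{corollary}\label{cor:divind}
Let $\lambda=\lambda^0+\cdots+p^h\lambda^h\in\Lambda^+(n)$, with each $\lambda^i$
restricted and $h\geq1$, and put
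$$\delta_i=p^i\,\Mull((\lambda^i)')_n+\sum_{j<i}p^j\lambda^j_1-(n-1)(p^i-1).$$
Then $\divind(\lambda)=\max\{\delta_0,\ldots,\delta_h\}$, and $I(\lambda)$ is
injective as a $G_1$-module if and only if $\delta_i\geq0$ for some
$1\leq i\leq h$.
\end{corollary}

(We allow $\lambda^h=0$, so that all $\lambda$ are covered.)

\begin{lemma}\label{lem:e}
If $e(\lambda)\geq0$ then $\divind(\lambda)=e(\lambda)$.
\end{lemma}

\begin{proof}
Put $a=n-1$, $b=e(\lambda)$ and $c=\divind(\barlambda)$, so that
$N=a(p-1)+b=\lambda^0_1+pc$. The partition $(\lambda^0_2,\ldots,\lambda^0_n)$ is
restricted and has at most $a$ parts, so it is $(a,b)$-special. By Lemma
\ref{lem:basic}(iii), so is $\lambda^0+pc\,\omega_1$, and hence so is
$\lambda^0$. Thus $\beta_a(\lambda^0)\leq b$, and Corollary \ref{cor:beta}
applies.
\end{proof}

\subsection*{Projective Modules}

Projective will mean projective in the category of polynomial modules. If
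$I(\lambda)$ is projective then it has both a good filtration and a Weyl
filtration, so it is tilting. If it is tilting then it is isomorphic to its
contravariant dual, so it is the projective cover of $L(\lambda)$. In particular
$I(\lambda)$ is projective when $\lambda$ is restricted. We shall use the facts
that tensor products of tilting modules, and their restrictions to Levi
subgroups, are tilting, \cite{Jan}, II, Chapter E.

\begin{proposition}\label{prop:nec}
If $I(\lambda)$ is projective and $\lambda$ is not restricted then
$e(\lambda)\geq0$.
\end{proposition}

\begin{proof}
Suppose that $e(\lambda)<0$, so that $I(\lambda)=T(\mu)$ is not injective over
$G_1$. If $\mu_i-\mu_{i+1}\geq p-1$ for all $i<n$ then $T(\mu)$ is a summand of
the tensor product of the Steinberg module with a tilting module, and is
injective over $G_1$. Hence $\mu_i-\mu_{i+1}\leq p-2$ for some $i<n$. Let
$H\cong\SL_2(K)$ correspond to the $i$th simple root $\alpha_i$, and let $E_2$ be
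its natural module. The sum of the weight spaces $T(\mu)^{\mu-j\alpha_i}$,
$j\geq0$, is an $H$-summand of $T(\mu)$ with highest weight $\mu_i-\mu_{i+1}$. So
the restriction of $I(\lambda)$ to $H$ is a tilting module having a summand
$S^vE_2$ with $v\leq p-2$.

\medskip
\emph{Step 1. A graded version of the quantum dimension.}

An $H$-module is graded by its weights, and the positive root vector acts as an
operator $\partial$ of degree $2$ with $\partial^p=0$. A finite dimensional graded
$K[\partial]/(\partial^p)$-module is, uniquely up to isomorphism, a direct sum of
Jordan strings $J(s,c)$. Here $1\leq s\leq p$, and $J(s,c)$ has a basis in degrees
$c-s+1,c-s+3,\ldots,c+s-1$. The strings with $s=p$ are free, and the tensor
product of a free module with any module is free. Put
$[s]=\sin(s\pi/p)/\sin(\pi/p)$, which is positive for $1\leq s<p$ and zero for
$s=p$. Define $\theta$, additive on direct sums and with values in
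$\mathbb R[z^{\pm1/p}]$, by
$$\theta(J(s,c))=[s]\,z^{-c/p}.$$
All coefficients of $\theta(V)$ are non-negative.

The indecomposable tilting $H$-module of highest weight $v$ is
$S^vE_2=J(v+1,0)$ if $v\leq p-1$. For $v\geq p-1$ it is free, being a summand of
a tensor product with $S^{p-1}E_2$. So for a tilting module $V$ the element
$\theta(V)$ is a constant, namely the value of the character of $V$ at
$\exp(\pi\sqrt{-1}/p)$. In particular,
\begin{equation}\label{eq:const}
\theta(I(\lambda))\ \hbox{ is a positive constant.}
\end{equation}

\medskip
\emph{Step 2. A generating function.}

On the monomial basis of $S^rE_2$ we have
$\partial(x^{r-j}y^j)=j\,x^{r-j+1}y^{j-1}$. So if $r=pw+v$, with $0\leq v<p$, then
$S^rE_2$ is the direct sum of a free module and $J(v+1,-pw)$. The latter is the
tilting module $S^vE_2$ with its degrees shifted by $-pw$. Writing
$r_i=pw_i+v_i$, we deduce from Step 1 that
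$$\theta(S^{r_1}E_2\otimes S^{r_2}E_2\otimes\cdots)=\prod_i\,[v_i+1]\,z^{w_i}.$$
As an $H$-module, $E$ is the sum of $E_2$ and $n-2$ trivial modules. So, for any
finite sequence $\alpha$, the coefficient of $x^\alpha$ in
$\prod_i g(x_i)/(1-zx_i^p)$ is $\theta(S^\alpha E)$, where
$$g(u)=(1-u)^{-(n-2)}\sum_{v=0}^{p-1}[v+1]\,u^v .$$

For a partition $\tau$ of any length, let $M(\tau)$ be the $G$-module obtained
from the injective module $I(\tau)$ for $\GL_{n'}(K)$, $n'$ large, by taking the
sum of the weight spaces for weights supported on the first $n$ coordinates. By
(C), every $S^\alpha E$ is the direct sum of the $M(\tau)$, each taken
$\dim L(\tau)^\alpha$ times. If $\tau\in\Lambda^+(n)$ then $M(\tau)$ is the
$G$-module $I(\tau)$, since it is a summand of the injective module $S^\tau E$ and
has the right character. We obtain the following identity of symmetric functions,
in which the modules are again taken in large rank:
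\begin{equation}\label{eq:gen}
\Big(\prod_ig(x_i)\Big)\sum_{j\geq0}z^j\,\ch(S^jE)^F
=\sum_\tau\theta(M(\tau))\,\ch L(\tau).
\end{equation}
Comparing the terms in $z^0$ shows that $g$ is positive and, by
(\ref{eq:const}), that $c_g(\lambda)>0$.

\medskip
\emph{Step 3. Conclusion.}

We continue to work in large rank. Put $j=\barlambda_1>0$. The module
$L(\barlambda)$ embeds in $S^{\barlambda}E$, and therefore in
$L(\sigma)\otimes S^jE$ for some composition factor $L(\sigma)$ of the product of
the other tensor factors. Put $\nu=\lambda^0+p\sigma$. Then $L(\lambda)$ embeds in
$L(\nu)\otimes(S^jE)^F$, and hence in $I(\nu)\otimes S^{pj}E$. By Lemma
\ref{lem:embed}, $c_g(\nu)>0$. By (\ref{eq:gen}), the coefficient of $z^j$ in
$\theta(M(\lambda))$ is
$$\sum_\tau c_g(\tau)\,[L(\tau)\otimes(S^jE)^F:L(\lambda)]\geq c_g(\nu)>0 .$$
This contradicts (\ref{eq:const}).
\end{proof}

In the next proof we place $I(\lambda)$ inside a tensor product with the
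Steinberg module. This is the method of Humphreys and Verma, used in a similar
way in \cite{DGinj}, Theorem 4.1.

\begin{proposition}\label{prop:red}
Suppose that $e(\lambda)\geq0$. Then $I(\lambda)$ is projective if and only if
$I(\barlambda)$ is projective.
\end{proposition}

\begin{proof}
Put $\sigma=(p-1)(n,n-1,\ldots,1)$ and $\St=L(\sigma)$, a Steinberg module. The
functor $Z\mapsto\St\otimes Z^F$ is an equivalence from the category of rational
$G$-modules onto the sum of blocks whose simple modules are the $L(\sigma+p\xi)$,
and it preserves tilting modules, \cite{Jan}, II, 10.5 and 3.19. A dominant
weight $\xi$ is polynomial if and only if $\sigma+p\xi$ is. Hence
$\St\otimes I(\barlambda)^F=I(\sigma+p\barlambda)$.

Since $\lambda^0$ is restricted, $\sigma-\lambda^0$ is a partition. Put
$Y=T(\sigma-\lambda^0)$ and
$$M=\St\otimes I(\barlambda)^F\otimes Y^* .$$
Each entry of a weight of $M$ is at least
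$(p-1)+p\,\divind(\barlambda)-(n(p-1)-\lambda^0_1)=e(\lambda)$. So $M$ is
polynomial. It is injective in the polynomial category, because
$\Hom_G(V,M)=\Hom_G(V\otimes Y,I(\sigma+p\barlambda))$.

The module $L(\lambda^0)\otimes Y$ has highest weight $\sigma$, with multiplicity
one, and the only dominant weight $\xi\leq0$ is $0$. So its component in the
above sum of blocks is $\St$. By Steinberg's theorem the component of
$L(\lambda^0)\otimes Z^F\otimes Y$ is $\St\otimes Z^F$. We thus have isomorphisms,
natural in $Z$,
\begin{align*}
\Hom_G(L(\lambda^0)\otimes Z^F,M)&\cong\Hom_G(Z,I(\barlambda)),\\
\Hom_G(M,L(\lambda^0)\otimes Z^F)&\cong\Hom_G(I(\barlambda),Z).
\end{align*}
The first, with $Z=L(\barlambda)$, shows that $I(\lambda)$ is a summand of $M$. If
$I(\barlambda)$ is tilting then so is $M$, and hence so is $I(\lambda)$.

Conversely, suppose that $I(\lambda)$ is projective. Then the functor
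$Z\mapsto\Hom_G(I(\lambda),L(\lambda^0)\otimes Z^F)$ on polynomial modules is
exact, and it is non-zero on $L(\barlambda)$. By the second isomorphism it is a
direct summand of $\Hom_G(I(\barlambda),-)$, which is an indecomposable functor
by Yoneda's lemma. So the two functors are isomorphic and $I(\barlambda)$ is
projective.
\end{proof}

\begin{theorem}\label{thm:projinj}
Let $0\neq\lambda=\lambda^0+p\lambda^1+\cdots+p^h\lambda^h\in\Lambda^+(n)$, with
each $\lambda^i$ restricted and $\lambda^h\neq0$. Then $I(\lambda)$ is projective
if and only if
$$\lambda^0_1+p\lambda^1_1+\cdots+p^{h-1}\lambda^{h-1}_1
+p^h\,\Mull((\lambda^h)')_n\;\geq\;(n-1)(p^h-1).$$
In that case $\divind(\lambda)$ is the difference of the two sides.
\end{theorem}

\begin{proof}
Let $\delta$ be the left side minus the right side. If $h=0$ then $I(\lambda)$ is
projective and $\delta=\divind(\lambda)\geq0$. Let $h\geq1$, and let
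$\bar\delta$ be the corresponding number for $\barlambda$, so that
$$\delta=\lambda^0_1+p\bar\delta-(n-1)(p-1).$$
By Propositions \ref{prop:nec} and \ref{prop:red}, $I(\lambda)$ is projective if
and only if $I(\barlambda)$ is projective and $e(\lambda)\geq0$. If
$\bar\delta<0$ then $I(\barlambda)$ is not projective, by induction, and
$\delta<0$ because $\lambda^0_1\leq n(p-1)$. If $\bar\delta\geq0$ then, by
induction, $I(\barlambda)$ is projective and $e(\lambda)=\delta$. The result
follows, the last assertion by Lemma \ref{lem:e}.
\end{proof}

\subsection*{The Quantum Case}

Finally let $K$ have any characteristic, let $q\in K$ be a primitive $l$th root of
unity, $l\geq2$, and let $G$ be the quantum general linear group of \cite{Don},
\cite{DGtrunc}. Restricted partitions, cores, windows and $\barS(E)$ are now
defined using $l$, and we write $\lambda=\lambda^0+l\barlambda$. A dot indicates
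an object attached to the ordinary group $\GL_n(K)$, the target of the quantum
Frobenius morphism.

\begin{theorem}
Theorem \ref{thm:special} and Corollary \ref{cor:digit} hold for $G$ with $l$ in
place of $p$, and
$$\beta_a(\lambda)=\max\{\,\beta_a(\lambda^0),\;
\lambda^0_1-a(l-1)+l\dot\beta_a(\barlambda)\,\}.$$
For $\lambda\in\Lambda^+(n)$, the module $I(\lambda)$ is projective if and only if
either $\lambda$ is restricted, or $\dot I(\barlambda)$ is projective and
$\lambda^0_1+l\dot\beta_{n-1}(\barlambda)\geq(n-1)(l-1)$.
\end{theorem}

In characteristic $p$ the dotted data are given by Corollary \ref{cor:beta} and
Theorem \ref{thm:projinj}. In characteristic $0$ we have
$\dot\beta_a(\barlambda)=\barlambda_{a+1}$, and every $\dot I(\barlambda)$ is
projective.

\begin{proof}
We never used that $p$ is prime. The facts (A), (B), (C), Steinberg's theorem
$L(\lambda)\cong L(\lambda^0)\otimes\dot L(\barlambda)^F$, and the properties of
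tilting and Steinberg modules used above all hold for $G$, see \cite{Don},
Chapters 2--4. The results quoted from \cite{DGinj} are proved there for $G$. So
we may repeat the proofs of Sections 1 and 2, Theorem \ref{thm:rec} and
Propositions \ref{prop:nec} and \ref{prop:red}, with $p$ replaced by $l$ and with
every module under a Frobenius twist read as a module for $\GL_n(K)$.

Only the Jordan strings in Proposition \ref{prop:nec} need comment. We take $H$
to be the Levi subgroup attached to $\alpha_i$ and $\partial$ to be its Chevalley
generator, so that $\partial^l=0$. In the action on $S^rE_2$ the integer $j$ is
replaced by a unit times $1+q+\cdots+q^{j-1}$, which vanishes exactly when $l$
divides $j$. On tensor products $\partial$ acts by the Leibniz rule twisted by
powers of $q$. The tensor product of a free module with any module is still free,
and the twisting is unaffected when weights are shifted by multiples of $l$. So
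Steps 1 and 2 of that proof are unchanged.
\end{proof}

\end{document}
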